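\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Orth}{\mathrm{O}}
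\newcommand{\SO}{\mathrm{SO}}

\title[Motives of Supersingular Symplectic Varieties]{Isogenies and Chow Motives of Supersingular Irreducible Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Fu and Li on the Chow motives of supersingular irreducible symplectic varieties for all excellent varieties of known deformation type, in characteristic greater than the dimension. This completes a theorem of Fu, Huang and Li \cite{FHL}, which leaves open the maximal Artin invariants in types $\Kum^n$, $\OG6$ and $\OG10$. We also prove the Tate conjecture for all powers of ordinary excellent varieties of type $\OG10$ and geometric Picard rank at least $6$ over finite fields. The proofs lift a variety to characteristic $0$ and then change it within its isogeny class by Tate--Shafarevich twists.
\end{abstract}

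\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about algebraic cycles on supersingular irreducible symplectic varieties. A supersingular K3 surface has a Chow motive of Tate type \cite{Fak}, and our goal is the corresponding statement for each known deformation type in higher dimensions.

Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $W$. A smooth projective variety $X$ is \textbf{irreducible symplectic} if its \'etale fundamental group is trivial and $\HH^0(X,\Omega^2_X)$ is spanned by a closed, nowhere degenerate form. In characteristic $0$ the \textbf{known types} are $\mathrm{K3}^{[n]}$, $\Kum^n$, $\OG6$ and $\OG10$.

\begin{definition}[\cite{FHL}, cf.\ \cite{Yang}]\label{def:excellent}
An irreducible symplectic variety $X$ over $k$ is \textbf{excellent} if it lifts, together with a primitive polarization, to a smooth projective scheme over a finite extension of $W$ whose geometric generic fiber is irreducible symplectic with the same Hodge numbers as $X$. The \textbf{type} of $X$ is the deformation type of this fiber.
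\end{definition}

We call $X$ \textbf{supersingular} if its formal Brauer group is $\widehat{\mathbf{G}}_a$, and \textbf{ordinary} if that group has height $1$. The following conjecture is from \cite{FL}. We use the formulation in \cite[\S1]{FHL}.

\begin{conjecture}[Fu--Li]\label{conj:FL}
Let $X$ be a supersingular irreducible symplectic variety over $k$.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item The even $\ell$-adic and rational crystalline cohomology groups of $X$ are spanned by algebraic classes.
\item The Chow motive $\fh(X)$ lies in the thick tensor subcategory generated by supersingular abelian varieties. If the odd Betti numbers of $X$ vanish, then $\fh(X)$ is of Tate type.
\end{enumerate}
\end{conjecture}

Parts (a) and (b) are called the supersingular Tate conjecture and the supersingular Bloch--Beilinson conjecture. Our main result is:

\begin{theorem}\label{thm:main}
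Let $X$ be an excellent supersingular irreducible symplectic variety of known type over $k$, and assume $p>\dim X$. Then Conj.~\ref{conj:FL} holds for $X$. More precisely, $\fh(X)$ is of Tate type in types $\mathrm{K3}^{[n]}$, $\OG6$ and $\OG10$, and it lies in the category generated by a supersingular abelian surface in type $\Kum^n$.
\end{theorem}

The first evidence for the conjecture came from moduli spaces of sheaves \cite{FL}. The best previous result is the main theorem of \cite{FHL}, in which $\sigma_0$ denotes the Artin invariant:

\begin{theorem}[Fu--Huang--Li]\label{thm:FHL}
The conclusion of Thm~\ref{thm:main} holds, except possibly when $X$ is
\begin{enumerate}[label=\upshape{(\roman*)}]
\item of type $\Kum^n$ with $\sigma_0=3$,
\item of type $\OG6$ with $\sigma_0=4$, or
\item of type $\OG10$ with $\sigma_0=12$.
\end{enumerate}
\end{theorem}

We prove the three remaining cases, which \cite{FHL} defers to a sequel. In each of them $\sigma_0$ is as large as the second Betti number allows, so they are open conditions in supersingular families. We rely on \cite{FHL} for the other Artin invariants and for the facts about $\HH^2$ recalled in Prop.~\ref{prop:FHL}. We do not address unirationality, which is open in the maximal Artin invariant even for K3 surfaces \cite{Zou}.

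\subsection{Applications to the Tate conjecture}
The even cohomology of a supersingular abelian variety is generated by divisor classes. Thm~\ref{thm:main} therefore gives:

\begin{corollary}\label{cor:products}
Let $Y$ be a product of varieties as in Thm~\ref{thm:main}. Then the even $\ell$-adic and rational crystalline cohomology groups of $Y$ are spanned by algebraic classes. If no factor has type $\Kum^n$, then rational and numerical equivalence agree on $Y$ with $\bQ$-coefficients.
\end{corollary}

The method also applies away from the supersingular locus.

\begin{theorem}\label{thm:ordinary}
Let $X$ be a variety over a finite field of characteristic $p\ge 11$. Suppose that $X_{\bar{\bF}_p}$ is an excellent ordinary irreducible symplectic variety of type $\OG10$ with Picard rank at least $6$. Then the Tate conjecture holds in every codimension for every power of $X$.
\end{theorem}

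\subsection{Ideas of proof}
(1) Fu, Huang and Li lift $X$ to a variety in characteristic $0$ which is built from a surface, and then specialize. To be built from a surface is a condition on the \emph{integral} N\'eron--Severi lattice of the lift, and it cannot always be met. For instance, they show that in case (iii) no lift is birational to a resolved moduli space of sheaves, twisted or not. We follow their strategy, but impose a condition only on the \emph{rational} N\'eron--Severi space. We ask that the lift have an isotropic divisor class, and that its rational Hodge structure on $\HH^2$ be isometric to that of a variety built from a surface. In cases (i)--(iii) such a lift exists over $W$.

(2) We then show that a rational Hodge isometry between varieties with an isotropic divisor class forces their Chow motives to be isomorphic (Thm~\ref{thm:isogeny}). For K3 surfaces this holds without the isotropic class, by Huybrechts \cite{HuyMot}. Buskin \cite{Buskin} and Markman \cite{MarIso} proved that such isometries are algebraic for K3 surfaces and in type $\mathrm{K3}^{[n]}$. These works, like \cite{BY} in characteristic $p$, factor an isometry by the Cartan--Dieudonn\'e theorem and realize each factor geometrically. We use the same device, but factor further into Eichler transvections.

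(3) A transvection is realized by a Tate--Shafarevich twist of a Lagrangian fibration. These twists, also called degenerate twistor deformations, were developed by Markman \cite{MarLag}, Verbitsky \cite{VerDeg} and Abasheva--Rogov \cite{AR}. See also \cite{Bai} for their topology. The twists we need are glued by automorphisms of finite order which lie in connected groups on each fiber. Such automorphisms act trivially on rational motives, so no description of the singular fibers is needed.

\subsection{Plan of paper}
In \S\ref{sec:twists} we show that rational Tate--Shafarevich twists preserve the Chow motive. In \S\ref{sec:isogenies} we deduce the invariance of the motive under isogeny. \S\ref{sec:lifting} constructs the lifts, and \S\ref{sec:reduction} contains the proofs of Thm~\ref{thm:main} and Thm~\ref{thm:ordinary}.

\subsection{Notation}
\begin{itemize}
\item We write $K=W[1/p]$, and $\ell$ is a prime different from $p$.
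\item Motives have $\bQ$-coefficients. For a smooth projective variety $S$, we let $\langle S\rangle$ be the category of direct summands of finite sums of motives $\fh(S^a)(b)$.
\item Irreducible symplectic varieties have dimension $2n\ge4$, and $q$ is the Beauville--Bogomolov form. Over $\bC$, we write $T(X)\subset\HH^2(X,\bQ)$ for the orthogonal complement of $\NS(X)$. It is the smallest rational Hodge substructure whose complexification contains $\HH^{2,0}$.
\item $\bU$ is the hyperbolic plane over $\bQ$, and $(a)$ is the quadratic space spanned by a vector of square $a$. Direct sums of quadratic spaces are orthogonal.
\end{itemize}

\section{Tate--Shafarevich twists and Chow motives}\label{sec:twists}

In this section and the next, the ground field is $\bC$.

\subsection{Twisting by an \'etale group}
Let $\DM(B)$ be the stable $\infty$-category of \'etale motives with $\bQ$-coefficients over a scheme $B$ \cite{Ayoub,CD}. It satisfies \'etale descent and proper base change. For a smooth morphism $u$, the functor $u^*$ has a left adjoint $u_\sharp$ which commutes with base change. For a variety $B$, pullback to one geometric point over each scheme-theoretic point gives a conservative family of functors (cf.\ \cite[Prop.~3.24]{Ayoub}). Finally, Chow motives over $\bC$ form a full subcategory of the homotopy category of $\DM(\bC)$, in which $\fh(X)$ is the direct image of $\one_X$.

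\begin{lemma}\label{lem:torsion}
Let $a:Z\to\operatorname{Spec}\bC$ be a proper scheme with an action of a connected commutative algebraic group $A$. Then every torsion point of $A$ acts as the identity on $a_*\one$.
\end{lemma}

\begin{proof}
Let $M(A)$ be the homological motive of $A$. The action gives an automorphism of the pullback of $a_*\one$ to $A$, and hence by adjunction a morphism $M(A)\otimes a_*\one\to a_*\one$. The action of a point $g$ is obtained by composing with $[g]:\one\to M(A)$.

By \cite{AEH}, $M(A)$ is a finite direct sum of motives $M_i(A)$ on which multiplication by $m$ acts as $m^i$. In particular, multiplication by $m\ge1$ induces an automorphism of $M(A)$. If $mg=0$, this automorphism takes $[g]$ and $[0]$ to the same morphism. Hence $[g]=[0]$.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $\pi:X\to B$ be a projective morphism of varieties. Let $G$ be a constructible \'etale sheaf of finite abelian groups on $B$ which acts on $X$ over $B$. Assume:
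\begin{itemize}
\item[$(*)$] for every $s\in B(\bC)$, each element of $G_s$ acts on $X_s$ through a connected commutative algebraic subgroup of $\Aut(X_s)$.
\end{itemize}
Let $\pi':X'\to B$ be the twist of $X$ by a $G$-torsor, and suppose that $X'$ is a scheme. Then $\pi_*\one\cong\pi'_*\one$ in $\DM(B)$.
\end{proposition}

\begin{proof}
View $G$ as a group algebraic space, \'etale over $B$, and let $\gamma:[B/G]\to B$ be its classifying stack. Define $\DM([B/G])$ by descent along the \'etale cover $e:B\to[B/G]$ given by the trivial torsor. Then $e^*$ is conservative. The functor $\gamma^*$ has a left adjoint $\gamma_\sharp$, which is the colimit of the functors $(-)_\sharp$ over the \v{C}ech nerve of $e$. Thus $\gamma_\sharp$ commutes with base change.

The action of $G$ on $X$ descends $\pi_*\one$ to an object $M\in\DM([B/G])$. If $e':B\to[B/G]$ classifies the given torsor, then
\[
e^*M=\pi_*\one,\qquad e'^*M=\pi'_*\one .
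\]
Both $e$ and $e'$ are sections of $\gamma$. It therefore suffices to show that the unit $M\to\gamma^*\gamma_\sharp M$ is an isomorphism, and we may check this at geometric points of $B$.

At a geometric point $s$, the unit is the map from $(\pi_s)_*\one$ to its coinvariants under the finite group $G_s$. With $\bQ$-coefficients, these are the image of the averaging idempotent. If $s\in B(\bC)$, this idempotent is the identity by $(*)$ and Lem.~\ref{lem:torsion}.

For the remaining points, descend $B$, $X$, $G$ and the action to a countable algebraically closed field $k_0\subset\bC$. Every point $x$ of $B$ has the same image in the model $B_0$ as some $s\in B(\bC)$. The fiber over a sufficiently large geometric point above $x$, with its action, is then a base change of the fiber over $s$. So the idempotent is the identity there too.
\end{proof}

\subsection{Degenerate twistor deformations}\label{ssec:degenerate}
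Let $X$ be a projective irreducible symplectic variety with symplectic form $\sigma$, and let $\pi:X\to B=\bP^n$ be a Lagrangian fibration. Let $\omega$ be the Fubini--Study form in the hyperplane class, and set $f=[\pi^*\omega]$. We recall the twisting construction of \cite{AR}, working in the analytic topology.

A smooth $(1,0)$-form $\beta$ on an open set $O\subset B$ determines a vertical vector field $v_\beta$ by $v_\beta\lrcorner\sigma=\pi^*\beta$. Let $\exp(\beta)$ be the time-one flow of the corresponding real vector field on $\pi^{-1}(O)$. We have
\[
\exp(\beta+\beta')=\exp(\beta)\exp(\beta'),\qquad \exp(\beta)^*\sigma=\sigma+\pi^*d\beta ,
\]
and $\exp(\beta)$ is holomorphic when $\beta$ is. So a class $t[\omega]\in\HH^1(B,\Omega^1_B)$ defines a twist $X_t\to B$ of $X$.

To compute its period, choose local $(1,0)$-forms $\beta_i$ with $d\beta_i=\omega$. The closed holomorphic forms $t(\beta_j-\beta_i)$ represent $t[\omega]$, so $\sigma$ glues to a symplectic form on $X_t$. The maps $\exp(t\beta_i)$ glue to a diffeomorphism $X\to X_t$, under which this form pulls back to $\sigma+t\pi^*\omega$. All the $X_t$ are K\"ahler, by the main theorem of Soldatenkov--Verbitsky \cite{SV}. They therefore form a family of marked irreducible symplectic manifolds over $\bC$, with periods $\sigma+tf$.

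\begin{theorem}\label{thm:twist}
If $t=q(b,\sigma)$ for some $b\in T(X)$, then $X_t$ is projective and $\fh(X_t)\cong\fh(X)$.
\end{theorem}

\begin{proof}
We show that $X_t$ is a twist as in Prop.~\ref{prop:twist}. Steps 1 and 2 follow the description of the Tate--Shafarevich group in \cite{MarLag,AR}.

\emph{Step 1: the kernel of $\exp$.} Let $\theta$ be a K\"ahler form whose class $h$ is integral. Define
\[
\kappa:\Omega^1_B\to R^1\pi_*\cO_X,\qquad \alpha\mapsto[v_\alpha\lrcorner\theta].
\]
This is an isomorphism over the locus $B^\circ$ where $\pi$ is smooth. Matsushita \cite{MatHigher} proved that $R^i\pi_*\cO_X\cong\Omega^i_B$ for all $i$. As $\Omega^1_{\bP^n}$ has only scalar endomorphisms, $\kappa$ is an isomorphism everywhere.

At $s\in B^\circ$ the kernel of $\exp$ is the lattice $\HH_1(X_s,\bZ)$. The map $\kappa$ sends it onto a sublattice of $\HH^1(X_s,\bZ)$, whose index $\nu$ is finite and independent of $s$. Let $\iota$ be the composition
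\[
R^1\pi_*\bZ\to R^1\pi_*\cO_X\xrightarrow{\ \nu\kappa^{-1}\ }\Omega^1_B .
\]
Then $\exp\circ\,\iota$ is trivial over $B^\circ$, and hence over $B$ by continuity.

\emph{Step 2: a multiple of $t[\omega]$ comes from $R^1\pi_*\bZ$.} Every component of a fiber $X_s$ is Lagrangian \cite{MatEqui}. So $\sigma$, and therefore $T(X)$, pulls back to zero on a resolution of the reduced fiber. By \cite[Prop.~8.2.7]{HodgeIII}, $T(X)$ maps to zero in $\HH^2(X_s,\bQ)$. Hence some positive multiple $b'$ of $b$ is integral and maps to zero in $\HH^0(B,R^2\pi_*\bZ)$. The Leray spectral sequence gives a class $\lambda\in\HH^1(B,R^1\pi_*\bZ)$, whose image in
\[
\HH^1(B,R^1\pi_*\cO_X)=\HH^2(X,\cO_X)
\]
is the $(0,2)$-component of $b'$.

Let $\xi\in\HH^1(X,T_X)$ be the class with $\xi\lrcorner\sigma=f$. Then $\kappa([\omega])=\pm\,\xi\lrcorner h$. Since $q$ is constant in families, contraction with $\xi$ is skew for $q$, and so
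\[
q(\xi\lrcorner h,\sigma)=-q(h,f).
\]
This is a nonzero integer. Pairing with $\sigma$, we find
\[
\iota(\lambda)=\pm\,\frac{\nu\,q(b',\sigma)}{q(h,f)}\,[\omega].
\]
After replacing $\lambda$ by an integer multiple, we may thus assume that $\iota(\lambda)=mt[\omega]$ for an integer $m\ge1$.

\emph{Step 3: the \'etale group.} Set $G=(R^1\pi_*\bZ)/m$. By Step 1, the formula $a\mapsto\exp(\iota(a)/m)$ defines an action of $G$ on $X$. By Step 2, $X_t$ is the twist of $X$ by the image of $\lambda$ in $\HH^1(B,G)$.

The sheaf $G$ is algebraically constructible with finite stalks. It therefore comes from a constructible \'etale sheaf with the same cohomology \cite[\S6.1]{BBD}. The action is also algebraic. Indeed, let $O\to B$ be \'etale and let $g\in G(O)$. Over $B^\circ$, the automorphism of $X_O$ defined by $g$ is translation by an $m$-torsion section of an abelian scheme, and so is algebraic. The graph of $g$ is the closure of this algebraic graph.

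It follows that $X_t$ is the analytification of a proper algebraic space, the twist of $X$ by an \'etale $G$-torsor. Being K\"ahler and Moishezon, it is projective.

Finally, an element of $G_s$ acts on $X_s$ as a member of a one-parameter group $u\mapsto\exp(u\alpha)|_{X_s}$. The Zariski closure of this group in $\Aut(X_s)$ is connected and commutative, so $(*)$ holds. We apply Prop.~\ref{prop:twist} and push forward to $\operatorname{Spec}\bC$.
\end{proof}

\section{Motives of isogenous varieties}\label{sec:isogenies}

\subsection{Eichler transvections and the Cartan--Dieudonn\'e theorem}
Let $(V,q)$ be a nondegenerate quadratic space over $\bQ$. For a nonzero isotropic vector $e$ and $b\in e^\perp$, the \emph{Eichler transvection} $E_{e,b}$ is the isometry
\[
E_{e,b}(y)=y+q(y,b)\,e-q(y,e)\,b-\tfrac12\,q(b,b)\,q(y,e)\,e .
\]
These form a subgroup $E_e\subset\Orth(V)$ which fixes $e$, and $gE_eg^{-1}=E_{ge}$ for $g\in\Orth(V)$. The following lemma is classical.

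\begin{lemma}\label{lem:generation}
Let $e,f\in V$ be a hyperbolic pair, i.e., isotropic vectors with $q(e,f)=1$, and let $P$ be their span. Then $\Orth(V)$ is generated by $E_e$ and $\Orth(P)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup they generate. An isotropic vector $y$ with $q(y,e)=1$ has the form $f+w-\frac12q(w,w)e=E_{e,-w}(f)$ for some $w\in P^\perp$. So $E_e$ acts transitively on such vectors.

Now let $y$ be any nonzero isotropic vector. After applying an element of $E_e$, we may assume $y\notin P^\perp$. After applying an element of $\Orth(P)$, we may assume $q(y,e)=1$. Thus $\Gamma$ moves $y$ to $f$, and hence to $e$. Together with the first paragraph, this shows that $\Gamma$ is transitive on hyperbolic pairs.

Isotropic vectors span $V$, so every anisotropic vector lies in a hyperbolic plane. Hence every reflection is $\Gamma$-conjugate to an element of $\Orth(P)$. Reflections generate $\Orth(V)$ by the Cartan--Dieudonn\'e theorem.
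\end{proof}

\subsection{Invariance of the motive}
Fix a known type, with Beauville--Bogomolov lattice $\Lambda$. Set $V=\Lambda_\bQ$, and let $\mathfrak{M}$ be a connected component of the moduli space of marked manifolds of this type. We use the following facts.
\begin{enumerate}[label=\upshape{(T\arabic*)}]
\item Every point $x$ of the period domain is the period of a member of $\mathfrak{M}$, and any two such members are bimeromorphic. They are projective if $x^\perp\subset V$ contains a vector of positive square \cite{HuyBasic,VerTor,MarSurvey}.
\item Birational projective irreducible symplectic varieties have isomorphic Chow motives \cite{Riess}.
\item Suppose that $x$ is the period of a projective variety and that $e\in V$ is a nonzero isotropic vector orthogonal to $x$. Then some member of $\mathfrak{M}$ with period $x$ has a Lagrangian fibration over $\bP^n$ whose hyperplane class is marked by a rational multiple of $e$.
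\end{enumerate}
Statement (T3) is the SYZ conjecture for the known types. Reflections in prime exceptional divisors are monodromy operators which fix the period, and they move $\pm e$ into the closure of the birational K\"ahler cone \cite[\S6]{MarSurvey}. An isotropic class in this closure defines a Lagrangian fibration on a birational model. This is proved in \cite{MatIso} for types $\mathrm{K3}^{[n]}$ and $\Kum^n$, in \cite{MR} for $\OG6$, and in \cite{MO} for $\OG10$.

\begin{theorem}\label{thm:isogeny}
Let $X$ and $Y$ be complex projective irreducible symplectic varieties of the same known type. Suppose that there is a Hodge isometry $\HH^2(X,\bQ)\cong\HH^2(Y,\bQ)$, and that $\NS(X)$ contains a nonzero isotropic class. Then $\fh(X)\cong\fh(Y)$.
\end{theorem}

\begin{proof}
By (T1) and (T2), a projective period $x$ determines a Chow motive $\fh(x)$ up to isomorphism. We first claim that
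\begin{equation}\label{eq:move}
\fh(E_{e,b}\,x)\cong\fh(x)\qquad\text{whenever $e$ is isotropic and orthogonal to $x$.}
\end{equation}
Choose a variety $X'$ with period $x$ and a Lagrangian fibration as in (T3). After rescaling $e$ and $b$, we may assume that $e$ is its hyperplane class. We have $E_{e,b}(\sigma)=\sigma+q(b,\sigma)e$, and $q(b,\sigma)$ depends only on the projection of $b$ to $T(X')$. So $E_{e,b}\,x$ is the period of the member $X'_t$ of $\mathfrak{M}$, with $t=q(b,\sigma)$. The claim follows from Thm~\ref{thm:twist}.

Now mark $X$ and $Y$ so that both lie in $\mathfrak{M}$. Their periods are $x$ and $gx$ for some $g\in\Orth(V)$. The space $\NS(X)_\bQ$ is nondegenerate and isotropic, so it contains a hyperbolic pair $e,f$, with span $P$. By Lem.~\ref{lem:generation}, we can write $g=g_1\cdots g_r$ with each $g_i$ in $E_e$ or $\Orth(P)$.

Set $u_i=g_1\cdots g_i$. If $g_i\in\Orth(P)$, then $g_ix=x$, and so $u_ix=u_{i-1}x$. If $g_i\in E_e$, then $u_ix$ is the image of $u_{i-1}x$ under $u_{i-1}g_iu_{i-1}^{-1}\in E_{u_{i-1}e}$. The vector $u_{i-1}e$ is orthogonal to $u_{i-1}x$, so \eqref{eq:move} applies. In both cases $\fh(u_ix)\cong\fh(u_{i-1}x)$.
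\end{proof}

\subsection{Comparison with surfaces}\label{ssec:surfaces}
From now on we consider the three types in the following table. Here $c$ is the Fujiki constant, normalized so that
\begin{equation}\label{eq:fujiki}
\int\alpha_1\cdots\alpha_{2n}=c\sum\prod q(\alpha_i,\alpha_j),
\end{equation}
where the sum is over the partitions of $\{1,\dots,2n\}$ into pairs $\{i,j\}$. See \cite{Beauville,Rap} for these invariants.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&b_2&c&\text{surface }S&\Delta&m&N_0=(m)\oplus\Delta\\ \hline
\Kum^n&7&n+1&\text{abelian}&(-2n-2)&2n+2&\bU\\
\OG6&8&4&\text{abelian}&(-2)\oplus(-2)&2&\bU\oplus(-2)\\
\OG10&24&1&\text{K3}&(-2)\oplus(-6)&2&\bU\oplus(-6)
\end{array}
\]

A projective surface $S$ of the indicated kind gives a variety $Y(S)$ of the corresponding type. In type $\Kum^n$ it is the generalized Kummer variety. In the other two it is O'Grady's resolution, for the Mukai vector $(2,0,-2)$ and a generic polarization. It has the following properties.
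\begin{enumerate}[label=\upshape{(S\arabic*)}]
\item There is a Hodge isometry $\HH^2(Y(S),\bQ)\cong\HH^2(S,\bQ)\oplus\Delta$, where $\Delta$ has type $(1,1)$ \cite{Beauville,PR,Rap}.
\item $\fh(Y(S))\in\langle S\rangle$. See \cite{FTV} for $\Kum^n$, \cite{Flo} for $\OG6$, and \cite{FFZ} for $\OG10$.
\end{enumerate}

\begin{corollary}\label{cor:surface}
Let $X$ be a complex projective variety of one of these three types, and suppose that $N_0$ embeds isometrically in $\NS(X)_\bQ$. Then there is a surface $S$ as in the table, carrying a line bundle of square $m$, such that $\fh(X)\in\langle S\rangle$ and there is a Hodge isometry $\HH^2(X,\bQ)\cong\HH^2(S,\bQ)\oplus\Delta$.
\end{corollary}

\begin{proof}
Let $L$ be the lattice $\HH^2(-,\bZ)$ of an abelian or K3 surface, as appropriate. By (S1) and Witt's theorem, the complement $\Delta^\perp\subset\HH^2(X,\bQ)$ is isometric to $L_\bQ$. We may choose the isometry so that the generator of $(m)\subset N_0$ goes to a vector of $L$.

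Transport the Hodge structure of $\Delta^\perp$ to $L$. The period map is surjective for K3 surfaces and for complex $2$-tori \cite{Shioda}, so this Hodge structure is that of a surface $S$. It has a line bundle of square $m>0$, and hence is projective. Now $N_0$ is isotropic, so Thm~\ref{thm:isogeny} and (S1) give $\fh(X)\cong\fh(Y(S))$. We conclude by (S2).
\end{proof}

\section{Lifting to characteristic 0}\label{sec:lifting}

In this section $X$ is an excellent irreducible symplectic variety over $k$ of one of the three types in \S\ref{ssec:surfaces}, and $p>\dim X=2n$. In particular, $p\nmid c$. Our goal is to find a lift of $X$ to which Cor.~\ref{cor:surface} applies.

\subsection{The K3 crystal}
The condition on Hodge numbers in Def.~\ref{def:excellent} implies that the crystalline cohomology of $X$ is torsion free, that its Hodge--de Rham spectral sequence degenerates, and that every lift has the same Hodge numbers \cite[\S2.2]{FHL}. Write $H=\HH^2_{\mathrm{cris}}(X/W)$, with Frobenius $F$. The following is proved in \cite[\S\S2--4]{FHL}, extending results of Yang \cite{Yang} in type $\mathrm{K3}^{[n]}$.

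\begin{proposition}[Fu--Huang--Li]\label{prop:FHL}
\leavevmode
\begin{enumerate}[label=\upshape{(\alph*)}]
\item $H$ carries a perfect symmetric pairing $q$ which satisfies \eqref{eq:fujiki} and makes $H$ a K3 crystal in the sense of \cite[Def.~3.1]{Ogus}. Its restriction to $\NS(X)$ is integral, and ample classes have positive square.
\item $\mathrm{Pic}(X)=\NS(X)$ is torsion free, and $\NS(X)\otimes\bZ_p\to H^{F=p}$ is injective with torsion-free cokernel. If $X$ is supersingular, then $\NS(X)$ has rank $b_2$, so this map is an isomorphism.
\item The type of $X$ does not depend on the lift in Def.~\ref{def:excellent}.
\end{enumerate}
\end{proposition}

By \eqref{eq:fujiki} and the Hodge index theorem, $\NS(X)$ has signature $(1,\rho-1)$, where $\rho$ is its rank. The Hodge filtration on $H/pH=\HH^2_{\mathrm{dR}}(X)$ satisfies $\Fil^2=k\sigma$ and $\Fil^1=\sigma^\perp$. So $q$ induces a perfect pairing on $\Fil^1/\Fil^2=\HH^1(X,\Omega^1_X)$. Classes of line bundles reduce into $\Fil^1$, and we write
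\[
\bar{c}_1:\NS(X)\otimes k\to\HH^1(X,\Omega^1_X)
\]
for the resulting Hodge Chern class.

\subsection{Lifting line bundles}

\begin{lemma}\label{lem:lift}
Let $N\subset\NS(X)$ be a saturated sublattice which contains an ample class. Suppose that $\bar{c}_1$ is injective on $N\otimes k$. Then $X$ lifts to a smooth projective scheme $\cX$ over $W$, to which all line bundles in $N$ extend. The fiber $\cX_{\bar{K}}$ is irreducible symplectic of the same type as $X$, and $N\to\NS(\cX_{\bar{K}})$ is an isometric embedding.
\end{lemma}

\begin{proof}
We first check, as in \cite[\S2.1]{Yang}, that the contraction pairing
\begin{equation}\label{eq:pairing}
\HH^1(X,T_X)\times\HH^1(X,\Omega^1_X)\to\HH^2(X,\cO_X)
\end{equation}
is perfect. Choose $\tau\in H/pH$ with $q(\sigma,\tau)=1$. For $\alpha,\beta\in\Fil^1$, relation \eqref{eq:fujiki} gives
\[
\int\alpha\,\beta\,\sigma^{n-1}\tau^{n-1}=c\,(n-1)!\,q(\alpha,\beta),
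\]
and the left side may be computed in Hodge cohomology. Suppose that $\beta\in\HH^1(\Omega^1_X)$ satisfies $\xi\lrcorner\beta=0$ for all $\xi$. Contracting the relation $\beta\wedge\sigma^n=0$ with $\xi$ gives $(\xi\lrcorner\sigma)\wedge\beta\wedge\sigma^{n-1}=0$, so $q(\xi\lrcorner\sigma,\beta)=0$. The map $\xi\mapsto\xi\lrcorner\sigma$ is an isomorphism onto $\HH^1(\Omega^1_X)$, and hence $\beta=0$.

Brantner and Taelman \cite[Thm~A]{BT} show that the mixed characteristic deformations of a smooth proper variety are unobstructed, provided that its canonical bundle is trivial, its crystalline cohomology is torsion free, and its Hodge--de Rham spectral sequence degenerates. (We need this only in type $\Kum^n$, since in the other two types $\HH^2(T_X)\cong\HH^2(\Omega^1_X)=0$.) As $\HH^0(T_X)=0$, the deformation functor of $X$ is prorepresented by a power series ring over $W$.

Let $L_1,\dots,L_r$ be a basis of $N$. We have $h^{0,1}=0$ and $h^{0,2}=1$, so the locus over which $L_i$ extends is cut out by one equation, as in \cite[Prop.~1.5]{DelK3}. Its differential modulo $p$ is $\xi\mapsto\xi\lrcorner\bar{c}_1(L_i)$. By \eqref{eq:pairing} and the hypothesis, these $r$ differentials are independent. The common zero locus is therefore formally smooth over $W$, and has a $W$-point. The corresponding formal lift carries an ample line bundle, so it algebraizes to $\cX$.

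The Hodge numbers of $\cX$ are constant. Hence $\sigma$ lifts to a symplectic form, and $\cX_{\bar{K}}$ has $h^{1,0}=0$ and $h^{2,0}=1$. Such a variety is irreducible symplectic \cite{Schwald}. Since $N$ is saturated, it contains a primitive polarization of $X$, so Prop.~\ref{prop:FHL}(c) identifies the type. Finally, the two forms on $N$ both satisfy \eqref{eq:fujiki} and are positive on an ample class, so they agree.
\end{proof}

\subsection{Choosing the sublattice}
Suppose that $X$ is supersingular. By Prop.~\ref{prop:FHL}(b) and \cite[Prop.~3.13]{Ogus}, there is an orthogonal decomposition
\[
\NS(X)\otimes\bZ_p=\Lambda_0\oplus\Lambda_1,
\]
in which $q/p$ is perfect on $\Lambda_0$ and $q$ is perfect on $\Lambda_1$. The rank of $\Lambda_0$ is twice the Artin invariant $\sigma_0$.

\begin{lemma}\label{lem:local}
Suppose that $X$ is supersingular with $\sigma_0>\dim N_0$. Then there is a saturated sublattice $N_p\subset\NS(X)\otimes\bZ_p$ such that $N_p\otimes\bQ_p\cong N_0\otimes\bQ_p$ and $\bar{c}_1$ is injective on $N_p\otimes k$.
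\end{lemma}

\begin{proof}
Since $H$ is self-dual, $\NS(X)\otimes W$ has colength $\sigma_0$ in $H$. Its image in $H/pH$ thus has dimension at least $b_2-\sigma_0$. Discarding $\Lambda_1$ and dividing by $\Fil^2$, we obtain
\begin{equation}\label{eq:span}
\dim_k\bar{c}_1(\Lambda_0\otimes k)\ \ge\ (b_2-\sigma_0)-(b_2-2\sigma_0)-1\ =\ \sigma_0-1\ \ge\ \dim N_0 .
\end{equation}

Equip $\bar\Lambda=\Lambda_0/p\Lambda_0$ with the nondegenerate form induced by $q/p$. Its dimension is at least $6$. Recall that a nondegenerate quadratic space of dimension at least $3$ over $\bF_p$ is spanned by its isotropic vectors. So we may choose an isotropic $\bar{e}\in\bar\Lambda$ with $\bar{c}_1(\bar{e})\ne0$. The vector $\bar{e}$ and the vectors which form a hyperbolic pair with it span $\bar\Lambda$. By \eqref{eq:span}, there is therefore a hyperbolic pair $\bar{e},\bar{f}$ whose images under $\bar{c}_1$ are linearly independent over $k$. By Hensel's lemma it lifts to a hyperbolic pair $e,f$ of $(\Lambda_0,q/p)$. If $N_0=\bU$, we take $N_p=\bZ_pe+\bZ_pf$.

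Otherwise $N_0=\bU\oplus(-d)$ with $d\in\{2,6\}$. The complement of $\bar{e},\bar{f}$ in $\bar\Lambda$ is again spanned by isotropic vectors. By \eqref{eq:span}, it contains an isotropic $\bar{g}$ such that $\bar{e},\bar{f},\bar{g}$ have independent images. Hensel's lemma lifts $\bar{g}$ to a vector $g\in\Lambda_0$ which is orthogonal to $e,f$ and satisfies $q(g,g)/p=-pd$. Then $q(g,g)=-p^2d$, and we take $N_p=\bZ_pe+\bZ_pf+\bZ_pg$.
\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that either
\begin{enumerate}[label=\upshape{(\alph*)}]
\item $X$ is supersingular and $\sigma_0>\dim N_0$, or
\item $X$ is ordinary and $\rho\ge\dim N_0+3$.
\end{enumerate}
Then $X$ has a smooth projective lift $\cX$ over $W$ such that $\cX_{\bar{K}}$ is of the same type as $X$ and $N_0$ embeds isometrically in $\NS(\cX_{\bar{K}})_\bQ$.
\end{proposition}

\begin{proof}
Write $V=\NS(X)_\bQ$. In case (a) we have $\rho=b_2$, so in both cases $\dim V\ge\dim N_0+3$. Hence $N_0$ embeds in $V$ over every non-archimedean completion of $\bQ$. It also embeds over $\bR$, since both spaces have exactly one positive direction. By the Hasse--Minkowski theorem there is an embedding $N_0\subset V$ (see \cite[63:21, 66:3]{OMeara}).

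By Witt's theorem, some $g_\infty\in\SO(V_\bR)$ moves $N_0\otimes\bR$ to a subspace which meets the ample cone. In case (a), some $g_p\in\SO(V\otimes\bQ_p)$ moves $N_0\otimes\bQ_p$ to $N_p\otimes\bQ_p$, with $N_p$ as in Lem.~\ref{lem:local}. By weak approximation, choose $g\in\SO(V)$ close to $g_\infty$, and in case (a) also close to $g_p$. Set
\[
N=gN_0\cap\NS(X).
\]
This lattice is saturated, and it contains an ample class because the ample cone is open. By Lem.~\ref{lem:lift}, it remains to check that $\bar{c}_1$ is injective on $N\otimes k$.

In case (a), if $g$ is close enough to $g_p$, then $N$ and $N_p$ have the same image in $\NS(X)/p$. So injectivity follows from Lem.~\ref{lem:local}.

In case (b), we have the slope decomposition $H=H_0\oplus H_1\oplus H_2$, with $H_1=H^{F=p}\otimes W$ and $\Fil^2=H_2/pH_2$. By Prop.~\ref{prop:FHL}(b), $\NS(X)\otimes k$ injects into $H_1/pH_1$. Hence $\bar{c}_1$ is injective on all of $\NS(X)\otimes k$.
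\end{proof}

\section{Motives in positive characteristic}\label{sec:reduction}

The surface in Cor.~\ref{cor:surface} is constructed from its period, so we must show that it has good reduction. For K3 surfaces we use the following criterion.

\begin{theorem}[Bragg--Yang {\cite[Thm~1.7]{BY}}]\label{thm:BY}
Assume $p\ge5$. Let $S$ be a K3 surface over a finite extension of $K$, with a line bundle of degree prime to $p$. Suppose that $\HH^2(S_{\bar{K}},\bQ_\ell)$ is unramified, and that $\HH^2(S_{\bar{K}},\bQ_p)$ is potentially crystalline with supersingular (resp.\ ordinary) Newton polygon. Then, after a finite extension, $S$ is the generic fiber of a smooth proper algebraic space whose special fiber is a supersingular (resp.\ ordinary) K3 surface.
\end{theorem}

\begin{proposition}\label{prop:reduction}
Let $X$ be as in Prop.~\ref{prop:lift}. Then $\fh(X)\in\langle S_0\rangle$ for a surface $S_0$ over $k$, which is abelian in types $\Kum^n$ and $\OG6$ and is a K3 surface in type $\OG10$. The surface $S_0$ is supersingular in case {\upshape(a)} and ordinary in case {\upshape(b)}.
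\end{proposition}

\begin{proof}
Let $\cX$ be the lift given by Prop.~\ref{prop:lift}. The field $\bar{K}$ has at least the cardinality of the continuum, so $\cX_{\bar{K}}$ descends to a subfield isomorphic to $\bC$. We apply Cor.~\ref{cor:surface} over this subfield and extend scalars. This gives a surface $S$, defined over a finite extension $K'$ of $K$, such that
\begin{equation}\label{eq:summand}
\fh(\cX_{\bar{K}})\ \text{ is a direct summand of }\ \bigoplus_{i=1}^r\fh(S_{\bar{K}}^{a_i})(b_i)
\end{equation}
for some integers $a_i$ and $b_i$.

The Hodge isometry in Cor.~\ref{cor:surface} is a motivated class in the sense of Andr\'e. Indeed, the Andr\'e motive of $\HH^2$ of an irreducible symplectic variety with $b_2>3$ is abelian \cite{AndreHK}, and Hodge classes on abelian motives are motivated \cite{AndreMot}. After enlarging $K'$, its \'etale realizations are thus Galois equivariant, and $\Delta$ is spanned by divisor classes defined over $K'$. In particular, $\HH^2(S_{\bar{K}},\bQ_\ell)$ is unramified. Likewise $\HH^2(S_{\bar{K}},\bQ_p)$ is crystalline, and its slopes are those of $H$ with $\dim\Delta$ copies of the slope $1$ removed.

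If $S$ is a K3 surface, it has a line bundle of square $2$, and Thm~\ref{thm:BY} applies. Suppose that $S$ is abelian. After enlarging $K'$, inertia acts unipotently on $\HH^1(S_{\bar{K}},\bQ_\ell)$. It acts trivially on $\HH^2=\bigwedge^2\HH^1$, and the kernel of $\mathrm{GL}_4\to\mathrm{GL}(\bigwedge^2)$ is $\{\pm1\}$. So it acts trivially on $\HH^1$, and $S$ has good reduction by the N\'eron--Ogg--Shafarevich criterion. In either case we obtain a smooth proper model whose special fiber $S_0$ is supersingular in case (a) and ordinary in case (b).

Statement \eqref{eq:summand} amounts to the existence of finitely many correspondences $\phi_i$ and $\psi_i$ between $\cX_{\bar{K}}$ and $S_{\bar{K}}^{a_i}$, such that $\sum_i\psi_i\circ\phi_i$ is the class of the diagonal. We may assume that they are defined over $K'$. Specialization of cycles on smooth proper models respects diagonals and composition \cite[\S20.3]{Fulton}, and with $\bQ$-coefficients the same construction applies to algebraic spaces. Specializing the $\phi_i$ and $\psi_i$ exhibits $\fh(X)$ as a direct summand of $\bigoplus_i\fh(S_0^{a_i})(b_i)$.
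\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Thm~\ref{thm:FHL}, we may assume that $X$ is in one of the cases (i)--(iii). The pair $(\sigma_0,\dim N_0)$ is then $(3,2)$, $(4,3)$ or $(12,3)$. So Prop.~\ref{prop:reduction} gives $\fh(X)\in\langle S_0\rangle$ for a supersingular surface $S_0$.

In type $\Kum^n$, the surface $S_0$ is abelian, and this is the assertion.

In type $\OG10$, the surface $S_0$ is a supersingular K3 surface. It has Picard rank $22$ \cite{MP}, so its motive is of Tate type \cite{Fak}. The same is then true of every object of $\langle S_0\rangle$.

In type $\OG6$, the surface $S_0$ is isogenous to $E^2$ for a supersingular elliptic curve $E$. Since $\mathrm{End}(E)$ has rank $4$, the motive $\fh^1(E)^{\otimes2}$ contains $\one(-1)^{\oplus4}$ as a summand. The complement has zero cohomology and is finite dimensional in the sense of Kimura, so it vanishes \cite{Kimura}. Hence $\fh(X)$ is a summand of $M_+\oplus M_-$, where $M_+$ is a sum of Tate motives and $M_-$ is a sum of Tate twists of $\fh^1(E)$. These building blocks have division algebras as endomorphism rings. By the Krull--Schmidt theorem, $\fh(X)$ is a sum of some of them. The odd Betti numbers of $X$ vanish \cite{MRS}, so no twist of $\fh^1(E)$ occurs.

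This proves Conj.~\ref{conj:FL}(b) for $X$. Part (a) follows by taking realizations, as the even cohomology of each power of $S_0$ is spanned by algebraic classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Take $k=\bar{\bF}_p$. Here $\dim N_0=3$, so Prop.~\ref{prop:reduction} gives an ordinary K3 surface $S_0$ with $\fh(X_k)\in\langle S_0\rangle$. The surface and the correspondences involved are defined over a finite extension of the ground field. Over this extension, the motive of every power of $X$ lies in $\langle S_0\rangle$. Zarhin \cite{Zarhin} proved the Tate conjecture for all powers of an ordinary K3 surface over a finite field. The conjecture passes to direct summands, and it descends along finite extensions by taking traces.
\end{proof}

\end{document}
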